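# Deciding and decomposing single-use automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A register automaton is single-use if every test empties the registers that it looks at. Bojańczyk and Stefański asked whether one can decide if a deterministic register automaton has a single-use equivalent. We show that one can. We also extend their structure theory from atoms with equality to all relational structures: single-use machines have a Krohn–Rhodes decomposition, one-way and two-way automata are equivalent, and two-way transducers are closed under composition. For a class of structures that includes the rational order and the Rado graph, the single-use languages are those recognised by orbit-finite monoids of finite height. The proofs treat a piece of the input as a single element of a function space.

## 1 Introduction

A register automaton reads words whose letters are built from *atoms*, such as names or timestamps. It has finite control, and finitely many registers that store atoms for later comparison [11]. Little of classical automata theory survives for this model. Much of it returns if the automaton is *single-use*, which means that a register is emptied when it is tested. It is hard to tell from an automaton whether its language can be recognised in this way, as shown by two examples from [6].

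**Example 1.1 (Two automata that reuse registers).** Let the atoms be names, compared for equality. Consider the languages "the first name occurs again" and "at most three different names occur". In both cases, the obvious automaton stores some names and compares them with every new letter. The second automaton can be made single-use, by keeping several copies of the names and refilling registers from the current letter. The first one cannot. ◁

For atoms with equality, Bojańczyk and Stefański [6] proved that one-way and two-way single-use automata recognise the same languages. These are also the languages of orbit-finite monoids [2] and of rigidly guarded MSO [8]. They gave a Krohn–Rhodes theorem for single-use transducers, and derived closure under composition. The theory was developed further in Stefański's thesis [18].

Two problems remained. The first is posed in [6, Section 3]: given a deterministic one-way register automaton, can one decide whether some single-use automaton is equivalent to it? (Analogous questions for fragments of first-order logic are studied in [1].) The second is to go beyond equality. The known decomposition relies on orbit-finite monoids, and with richer atoms these are too powerful.

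**Example 1.2 (Running maximum).** Let the atoms be $(\mathbb Q,<)$, and consider the words whose last letter is greater than all earlier ones. A word can be summarised by its last letter and the maximum of the other letters, which gives an orbit-finite monoid. However, maintaining the maximum requires testing it repeatedly, and we will see that the language is not single-use. ◁

Bojańczyk, Nguyễn and Stefański [5] remark that the Krohn–Rhodes construction does not work for such atoms. They develop a different tool, which works for every relational structure. A single-use function is described by a *strategy*, which asks questions about some input atoms and passes others along without looking at them. Once the irrelevant questions are removed, strategies have bounded size. They can then be stored, composed and partially applied like any other data. This idea is our starting point.

**Contributions of this paper.** We solve both problems.

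First, over atoms with equality, it is decidable whether a deterministic register automaton has a single-use equivalent (Theorem 4.1). The proof isolates the part of the function space in which an atom is passed along unread. It then shows that, in a single-use language, certain later questions about this atom must be irrelevant.

Second, the Krohn–Rhodes theorem of [6] holds over *every* relational structure (Theorem 5.1). So do closure under composition and the equivalence of one-way and two-way automata (Theorem 6.1). We use strategies as letters, and replace the induction on monoids by an induction on the type of the state. The structure need not have any symmetries; the real field is allowed, for example.

Finally, we identify the monoids that correspond to single-use automata over the rational order, the Rado graph and similar structures (Theorem 7.2).

To our knowledge, Theorem 4.1 is new, and the other three theorems were known only for atoms with equality. We prove Theorem 4.1 for equality only, and we do not determine the complexity of the problem. The proofs of the theorems are in the appendices.

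## 2 Sets with atoms

We recall the basic notions; see [3, 4] for details. Fix a nonempty structure $\mathbb A$ over a finite relational vocabulary. Finiteness is harmless, since a machine mentions finitely many relations. The *equality atoms* are a countably infinite set with equality only.

Automorphisms of $\mathbb A$ act on objects built from atoms. A finite set of atoms *supports* an object if every automorphism that fixes the set pointwise also fixes the object. An object with empty support is *equivariant*. A set with such an action is *orbit-finite* if it has finitely many orbits and its elements have finite supports.

The structure is *oligomorphic* if every $\mathbb A^n$ is orbit-finite. In this case, orbit-finite sets are closed under products, equivariant subsets and equivariant quotients. Also, a given finite set of atoms supports only finitely many elements of an orbit-finite set.

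An *orbit-finite monoid* is an orbit-finite set with an equivariant monoid structure. It *recognises* a language through an equivariant homomorphism and an equivariant accepting set. A *deterministic orbit-finite automaton* has an orbit-finite alphabet and state space, with all other components equivariant. Deterministic register automata are a special case.

The alphabets of single-use machines are *polynomial sets*, which have the form $\mathbb A^{n_1}+\cdots+\mathbb A^{n_r}$. The summands are called *shapes*. Every finite set is polynomial, and we write $1$ for $\mathbb A^0$.

## 3 Single-use functions and function spaces

**Definition 3.1 (Program).** Let $X,Y$ be polynomial sets. A *program* of type $X\to Y$ has a finite binary tree for each shape of $X$, with one variable per coordinate of that shape. An inner node is a *test*, that is, a relation applied to variables. A leaf names a shape of $Y$ and fills its coordinates with variables. A function computed by a program is called *local*.

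A program of type $P\times X\to Y$ is *single-use in $X$* if each variable of $X$ occurs at most once on every root-to-leaf path, including the leaf.

A local function can be applied once to a value stored in single-use registers, by storing as many copies as the program needs.

**Definition 3.2 (Strategy).** A *strategy* from $X$ to $Y$ is a program that is single-use in $X$, except that atom constants may stand in place of variables. Every test must contain at least one variable. We write $[X\multimap Y]$ for the set of strategies.

The condition on tests excludes the irrelevant questions of [5]. Each test consumes a variable, so the trees have bounded depth. Erasing the constants leaves one of finitely many *skeletons*. Hence $[X\multimap Y]$ is itself a polynomial set, whose shapes are the skeletons.

For equality atoms this representation comes from [18], and its independence of the structure is emphasised in [5]. We only need the operations on strategies to be local, so the richer types of [5] are not required. We write $f;g$ for "first $f$, then $g$".

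**Lemma 3.3.**

1. Evaluation $[X\multimap Y]\times X\to Y$ has a program that is single-use in $X$.
2. If $F:P\times X\to Y$ has a program that is single-use in $X$, then some local function $P\to[X\multimap Y]$ maps each $p$ to a strategy for $F(p,-)$.
3. Composition of strategies is local.

*Proof.* For item 1, execute the skeleton. For item 2, substitute $p$ into the program, evaluate the tests that have no variable of $X$, and delete them. The resulting skeleton depends only on the shape of $p$ and on these tests. Its constants are coordinates of $p$. For item 3, apply item 2 to two consecutive evaluations. ∎

**Definition 3.4 (Mealy machine).** A *single-use Mealy machine* consists of polynomial sets $\Sigma,\Gamma,Q$, an initial state $q_0\in Q$ without atoms, and a program
$$\delta:\Sigma\times Q\to\Gamma\times Q$$
that is single-use in $Q$. It computes a length-preserving function $\Sigma^*\to\Gamma^*$. A *single-use automaton* is a Mealy machine that reads $w{\dashv}$ and outputs its verdict at the endmarker $\dashv$.

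## 4 Deciding the single-use property

We can now answer the question from [6].

**Theorem 4.1.** Over the equality atoms, the following problem is decidable.

- **Input.** A deterministic orbit-finite automaton over a polynomial alphabet.
- **Question.** Is its language recognised by a single-use automaton?

By [8], this also decides definability in rigidly guarded MSO.

Each input word induces a function on the states of the minimal automaton. By [6], or by Corollary 7.3, the language is single-use exactly when these functions form an orbit-finite set. This happens exactly when their supports have bounded size. A given bound is easy to verify, so the difficulty is knowing which bound to try. Mandel and Simon [14] follow the same general plan for finite semigroups of matrices.

We build a second automaton, whose states carry one opaque atom that never appears in the input. It has one register fewer, so its monoid can be computed recursively. This monoid tells us where an atom can be carried indefinitely. If reading the atom in the middle of such a stretch made a lasting difference, then repeating the stretch with fresh atoms would give unbounded supports. Excluding this behaviour gives a computable bound. The proof is in Appendix B.

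## 5 A Krohn–Rhodes theorem beyond equality

Following [6], we use three kinds of *prime* functions:

1. A local function, applied to each letter.
2. A classical Mealy machine, with finite alphabets and finitely many states.
3. *Atom propagation*, from $(\mathbb A+\{\downarrow,\varepsilon\})^*$ to $(\mathbb A+\{\bot\})^*$. At a position labelled $\downarrow$, it outputs the most recent earlier label other than $\varepsilon$, provided that this label is an atom. In all other cases it outputs $\bot$.

A *cascade* is a function built from primes by sequential composition and by parallel composition on product alphabets. The classical machines can be decomposed further using [12].

**Theorem 5.1.** Over every relational structure, a function is computed by a single-use Mealy machine if and only if it is a cascade.

In a machine, tests decide which atoms are stored, and the stored atoms decide later tests. The theorem says that this feedback can be replaced by a fixed number of rounds.

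The proof, in Appendix C, adapts the classical idea of shrinking the state set [20]. A strategy either renames the state or factors through a smaller type. Renamings are handled by finite control. The other strategies are split in two, and neighbouring halves are composed.

## 6 Two-way transducers

A *two-way single-use transducer* has a transition program
$$(\Sigma+\{\vdash,\dashv\})\times Q\to(\Gamma+\{\varepsilon\})\times\big(Q\times\{\leftarrow,\rightarrow\}+\{\mathrm{accept},\mathrm{reject}\}\big)$$
that is single-use in $Q$. It runs on ${\vdash}w{\dashv}$, starting at $\vdash$ in a state without atoms. Leaving the word counts as rejection, and the output is defined only if the run accepts. Staying in place can be simulated by two moves.

Call a transducer *blind* if $Q$ is finite and the program has no tests. This is a classical two-way transducer that sees only shapes and may copy atoms from the current letter.

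**Theorem 6.1.** Over every relational structure:

1. Two-way single-use transducers compute exactly the compositions of cascades and blind transducers. In particular, they are closed under composition.
2. Their domains are exactly the languages of one-way single-use automata.

The proof is in Appendix D.

## 7 Orbit-finite monoids

To compare automata with monoids, we need assumptions on the atoms. We write $\equiv$ for being in the same orbit.

**Definition 7.1.** A countably infinite structure with equality is *admissible* if the following hold.

- Tuples that satisfy the same tests are in the same orbit.
- Every element $x$ of an orbit-finite set has a least support $\operatorname{supp}x$.
- There is an equivariant relation "$\bar z$ is *generic* for $\bar a$ over $\bar s$" on tuples of atoms, with three properties:
  - *Existence.* For all $\bar s,\bar a,\bar z$, some $\bar z'$ with $(\bar s,\bar z')\equiv(\bar s,\bar z)$ is generic for $\bar a$ over $\bar s$.
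  - *Freshness and monotonicity.* If $\bar z$ is generic for $\bar a$ over $\bar s$, then their common atoms are in $\bar s$, and $\bar z$ is generic over $\bar s$ for every tuple of atoms from $\bar a$.
  - *Stationarity.* If $\bar z$ is generic for $\bar a$ over $\bar s$, then the orbit of $(\bar s,\bar z,\bar a)$ is determined by the orbits of $(\bar s,\bar z)$ and $(\bar s,\bar a)$.

The last item is a weak form of stationary independence [19]. The equality atoms, the Rado graph and $(\mathbb Q,<)$ are admissible. For least supports, see [4] and, for the graph, [13]. In the first two structures, generic means that outside $\bar s$ the tuples are disjoint and have no edges between them. In $(\mathbb Q,<)$, it means that in every open interval determined by $\bar s$, the atoms of $\bar z$ lie strictly below those of $\bar a$.

In a monoid $M$, write $x\le_J y$ if $x\in MyM$. The *height* of $x$ is the maximal number of steps in a strictly decreasing chain that starts at $x$. The monoid has *finite height* if these numbers are bounded.

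**Theorem 7.2.** Over admissible atoms, a language is recognised by a single-use automaton if and only if it is recognised by an orbit-finite monoid of finite height.

The monoid need not be the syntactic one. For example, the increasing words over $\mathbb Q$ form a single-use language whose syntactic monoid has infinite height. The theorem is proved in Appendix E, where we also deduce the claim from Example 1.2.

**Corollary 7.3.** Over the Rado graph, as over the equality atoms, single-use automata and orbit-finite monoids recognise the same languages.

*Proof.* Suppose that $\pi x<_J x$ for an automorphism $\pi$. Without changing $\pi x$, we can choose $\pi$ to permute a finite superset of $\operatorname{supp}x$. This is clear for equality. For the graph, it follows from Hrushovski's theorem [10]: the partial automorphisms of a finite graph extend to automorphisms of a larger finite graph. Then $x>_J\pi x>_J\pi^2x>_J\cdots$ returns to $x$, which is impossible. Hence all heights are smaller than the number of orbits. ∎

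## A Smooth sequences

Let $M$ be an orbit-finite monoid over admissible atoms. The lemmas in this appendix go back to factorisation forests [17] and, for equality atoms, to [2, 6, 8].

The elements of a finitely generated submonoid have a common support, so this submonoid is finite. Hence $M$ is periodic, and the following standard facts about Green's relations apply.

- If $xy\mathrel Jx$ then $xy\mathrel Rx$. If $xy\mathrel Jy$ then $xy\mathrel Ly$.
- Within a $J$-class, the sets $R(z)\cap L(x)$ are nonempty and have equal size.
- If $x,y,xy$ lie in one $J$-class, then every $R$-class in it contains an idempotent.
- If $e$ is idempotent, then $R(e)\cap L(e)$ is a group, and $ex=x$ for all $x\in R(e)$.

A sequence $x_1,\ldots,x_n$ is *smooth* if all $x_i$ and all $x_ix_{i+1}$ lie in one $J$-class.

**Lemma A.1.**

1. If $x,z$ lie in a $J$-class that contains an idempotent, then $\operatorname{supp}z\cup\operatorname{supp}x$ supports every element of $R(z)\cap L(x)$.
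2. If $x_1,\ldots,x_n$ is smooth and $y\mathrel Lx_1$, then $yx_2\cdots x_n\in R(y)\cap L(x_n)$.

In particular, $\operatorname{supp}x_1\cup\operatorname{supp}x_n$ supports the product of a smooth sequence.

*Proof.* For item 1, let $H$ be the group of an idempotent in the class, and let $T$ support this idempotent. Choose $g\in H$ with the largest number $d$ of atoms in $\operatorname{supp}g\setminus T$. By existence and freshness, an automorphism fixing $T$ maps $g$ to some $g'\in H$ whose support meets that of $g$ only in $T$. The identities $g=(gg')g'^{-1}$ and $g'=g^{-1}(gg')$ show that $\operatorname{supp}(gg')$ has at least $2d$ atoms outside $T$. So $d=0$, and $H$ is finite.

Therefore $R(z)\cap L(x)$ is finite, and the union of the supports of its elements is a finite set supported by $T'=\operatorname{supp}z\cup\operatorname{supp}x$. Every atom outside $T'$ has infinitely many images under automorphisms fixing $T'$. Hence this union is contained in $T'$.

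For item 2, if $y'\mathrel Lx_i$ then $y'x_{i+1}\mathrel Lx_ix_{i+1}\mathrel Lx_{i+1}$. Thus $y'x_{i+1}\mathrel Jy'$, and so $y'x_{i+1}\mathrel Ry'$. Conclude by induction. ∎

Cut any sequence between $x_i$ and $x_{i+1}$ unless $x_i$, $x_{i+1}$ and $x_ix_{i+1}$ are $J$-equivalent. The resulting *blocks* are smooth.

**Lemma A.2.** If all $x_i$ have height at most $d$, then the product of two consecutive blocks has height less than $d$.

*Proof.* The product has a factor $x_ix_{i+1}$ that straddles a cut. This factor is strictly below $x_i$ or strictly below $x_{i+1}$. ∎

## B Proof of Theorem 4.1

We work over the equality atoms. We use the standard algorithms on orbit-finite sets, including minimisation of automata [3, 4].

Let $Q$ be the state space of a deterministic orbit-finite automaton. Write $f_w:Q\to Q$ for the action of a word $w$, and $M(Q)$ for the monoid of these functions, multiplied from left to right. For a minimal automaton this is the syntactic monoid. By Corollary 7.3, it suffices to decide whether $M(Q)$ is orbit-finite. We do so for all automata, by induction on the *dimension* $k$ of $Q$, which is the maximal size of the support of a state.

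A finite set of atoms supports only finitely many functions $Q\to Q$. Hence $M(Q)$ is orbit-finite if and only if the supports of its elements have bounded size. A given bound can be checked by saturation. Start with the identity and repeatedly multiply by letters, keeping one element per orbit. Stop when nothing new appears or the bound is exceeded. This terminates, and in the first case it computes $M(Q)$.

For $k=0$ the monoid is finite. Assume from now on that $k>0$.

### B.1 An atom that is never read

For $a\in\operatorname{supp}q$, let $\langle a\rangle q$ be the name abstraction [15]. This is the pair $(a,q)$, up to renaming $a$ to an atom outside $\operatorname{supp}q\setminus\{a\}$. Its support is $\operatorname{supp}q\setminus\{a\}$. For $a\notin\operatorname{supp}q$, we put $\langle a\rangle q=\bot$. Note that $\langle a\rangle p=\langle a\rangle q\ne\bot$ implies $p=q$.

These objects, including $\bot$, form a computable orbit-finite set $Q'$ of dimension $k-1$. A word $w$ acts on $Q'$ by a function $g_w$, which fixes $\bot$ and maps $\langle a\rangle q$ to $\langle a\rangle f_w(q)$, where $a$ is chosen not to occur in $w$. This is an action, since an atom that leaves the state cannot return without being read. More generally,
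$$g_w(\langle a\rangle q)=\langle a\rangle f_w(q)\qquad\text{whenever }a\notin\operatorname{supp}f_w.\tag{1}$$
To see this, swap $a$ with an atom that is fresh for $w$ and $q$; the swap fixes $f_w$.

By (1), $g_w$ is an equivariant function of $f_w$. Hence $N=M(Q')$ is a quotient of $M(Q)$, and $\operatorname{supp}g_w\subseteq\operatorname{supp}f_w$.

### B.2 Irrelevant questions

For the next two lemmas, assume that $M(Q)$ is orbit-finite. Let $w=w_1\cdots w_n$ be a factorisation into $n\ge2$ words such that $g_{w_1},\ldots,g_{w_n}$ is smooth in $N$. Put
$$T=\operatorname{supp}f_{w_1}\cup\operatorname{supp}f_{w_n}.$$
By Lemma A.1, $g_w$ is supported by $T$, and it lies in $R(g_{w_1})\cap L(g_{w_n})$.

The following lemma is the heart of the proof. It says that an atom outside $T$ which survives the first factor behaves as if it were opaque, even if it occurs in the middle of $w$.

**Lemma B.1.** If $a\notin T$ and $g_{w_1}(\langle a\rangle q)\ne\bot$, then
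$$\langle a\rangle f_w(q)=g_w(\langle a\rangle q)\ne\bot.$$

*Proof.* Let $x=\langle a\rangle q$. Since $g_{w_1}\in g_wN$ and $\bot$ is absorbing, we have $g_w(x)\neq\bot$.

Since $a\notin\operatorname{supp}f_{w_n}$, equation (1) shows that $\langle a\rangle f_w(q)$ is in the image of $g_{w_n}$. Functions that are $L$-equivalent have the same image, so
$$\langle a\rangle f_w(q)=g_w(x')\quad\text{for some }x'\in Q'.$$
Suppose, towards a contradiction, that $g_w(x')\ne g_w(x)$.

Choose a word $v$ such that $e=g_{wv}$ is an idempotent in $R(g_w)$. As $a\notin\operatorname{supp}g_w$, we can swap $a$ with a fresh atom in $v$, and so assume that $v$ does not contain $a$. Then $a\notin\operatorname{supp}e$. Put
$$z=wv,\qquad y=e(x),\qquad y'=e(x').$$
Both $y$ and $y'$ are fixed by $e$. Since $eg_w=g_w$, we have $y\ne y'$ and $y\ne\bot$. Since $a\notin\operatorname{supp}y$, we can write $y=\langle a\rangle p$.

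Using (1) and $eg_{w_1}=g_{w_1}$, we get
$$\langle a\rangle f_{w_1}(p)=g_{w_1}(y)=g_{w_1}(x)=\langle a\rangle f_{w_1}(q)\neq\bot.$$
Thus $f_{w_1}(p)=f_{w_1}(q)$, and therefore $f_w(p)=f_w(q)$. Applying (1) to $v$ gives
$$\langle a\rangle f_z(p)=g_v(g_w(x'))=y'.$$

Now take distinct atoms $a_1,\ldots,a_m$ that are fresh for $a$, $z$ and $p$. Let $z_i$ and $p_i$ be obtained from $z$ and $p$ by swapping $a$ with $a_i$. These swaps fix $e$, $y$ and $y'$. Hence
$$g_{z_i}=e,\qquad\langle a_i\rangle p_i=y,\qquad\langle a_i\rangle f_{z_i}(p_i)=y'.$$

Run the word $u=z_1\cdots z_m$ from $p_i$, and observe the state through $\langle a_i\rangle$. The atom $a_i$ does not occur in $z_j$ for $j\ne i$, so each such factor acts as $e$. Before $z_i$ the observation remains $y$, so the state remains $p_i$. The factor $z_i$ changes the observation to $y'$, and afterwards it remains $y'$. Thus
$$\langle a_i\rangle f_u(p_i)=y'\ne y=g_u(\langle a_i\rangle p_i).$$
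By (1), every $a_i$ belongs to $\operatorname{supp}f_u$. Since $m$ was arbitrary, $M(Q)$ is not orbit-finite, a contradiction. ∎

Let $c(t)$ be the number of states supported by a set of $t$ atoms, and let $\varphi(s)=2s+k\cdot c(2s)$. This function is computable.

**Lemma B.2.** If $f_{w_1}$ and $f_{w_n}$ have supports of size at most $s$, then $f_w$ has a support of size at most $\varphi(s)$.

*Proof.* Let $E$ be the set of states supported by $T$. Let $T'$ consist of $T$ and the supports of the states $f_{w_2\cdots w_n}(p)$ for $p\in E$. Then $|T'|\le\varphi(s)$. Take an automorphism $\pi$ that fixes $T'$ pointwise, and a state $q$. We show that $f_w(\pi q)=\pi f_w(q)$.

Suppose first that $g_{w_1}(\langle a\rangle q)\ne\bot$ for some $a\notin T$. The same then holds for $\pi q$ and $\pi a$. By Lemma B.1,
$$\langle\pi a\rangle f_w(\pi q)=g_w(\pi(\langle a\rangle q))=\pi(g_w(\langle a\rangle q))=\langle\pi a\rangle\,\pi f_w(q)\ne\bot,$$
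which gives the required equality.

Otherwise, (1) shows that no atom outside $T$ is in the support of $f_{w_1}(q)$. So this state is in $E$, and $f_{w_1}(\pi q)=\pi f_{w_1}(q)=f_{w_1}(q)$. Hence $f_w(\pi q)=f_w(q)$, and this state is supported by $T'$. ∎

### B.3 The algorithm

Define
$$B_0(s)=0,\qquad B_{d+1}(s)=B_d(2\varphi(s))+\varphi(s).$$
Assume that $M(Q)$ is orbit-finite. Suppose that $w$ is a product of words $w_i$, such that each $g_{w_i}$ has height less than $d$ in $N$ and each $f_{w_i}$ has a support of size at most $s$. We claim that $|\operatorname{supp}f_w|\le B_d(s)$.

For $d=0$ the product is empty. For the step from $d$ to $d+1$, cut the sequence of the $g_{w_i}$ into smooth blocks. By Lemma B.2, each block acts on $Q$ with a support of size at most $\varphi(s)$. Group the blocks into consecutive pairs, with at most one left over. By Lemma A.2, the induction hypothesis applies to the pairs, with bound $2\varphi(s)$. Adding the leftover block proves the claim.

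The algorithm first decides recursively whether $N$ is orbit-finite. If it is not, then neither is $M(Q)$. Otherwise, it computes the number $h$ of orbits of $N$, which exceeds all heights by the proof of Corollary 7.3. Let $s$ bound the supports of letters. By the claim, $M(Q)$ is orbit-finite if and only if all its elements have supports of size at most $B_h(s)$. This is checked by saturation. ∎

## C Proof of Theorem 5.1

**From cascades to machines.** Every prime is a machine, and machines are clearly closed under parallel composition.

For sequential composition, suppose that the second machine uses each atom of its input letter at most $c\ge1$ times on a path. Keep $c$ copies of every register of the first machine. Loading a register creates all copies, and moving it moves all of them. A test uses one copy and discards the rest. An output hands the copies to the second machine. The combined program is single-use.

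**From machines to cascades.** A cascade can keep its input and its intermediate results on separate tracks. It can also run another cascade on a marked subset of positions, since each prime can be made to skip the others. Intermediate alphabets may contain a dummy letter for ill-formed inputs.

**Lemma C.1.** A machine whose program has no tests computes a cascade.

*Proof.* Suppose that states have at most $k$ atoms. A classical machine can track the shape of the state, and assign its registers injectively to $2k$ slots. A register that is passed on keeps its slot. A register loaded from the letter gets a slot that was free before the current step.

Use one copy of atom propagation per slot. Its input is the atom when the slot is loaded, $\downarrow$ when its content is output, and $\varepsilon$ otherwise. By the single-use condition, the most recent instruction other than $\varepsilon$ before a $\downarrow$ is the corresponding load. A local function assembles the output letter. ∎

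In particular, a cascade can forward a letter from each marked position to the next marked position.

Define the *size* of $X=\mathbb A^{n_1}+\cdots+\mathbb A^{n_r}$ to be the polynomial $\|X\|=t^{n_1}+\cdots+t^{n_r}$. Sizes are compared at the highest coefficient where they differ. This is a well-order, and it is compatible with addition. A *renaming* is a strategy without tests or constants that is bijective on shapes and permutes coordinates.

**Lemma C.2.** Let $f\in[X\multimap Y]$ with $\|X\|,\|Y\|\le p$. Then one of the following holds.

- $f$ is a renaming and $\|X\|=\|Y\|=p$.
- $f=\alpha;\beta$, where the intermediate set $Z$ has $\|Z\|<p$ and $\beta$ has no tests.

The case and the set $Z$ depend only on the skeleton of $f$, and $\alpha,\beta$ are local functions of $f$.

*Proof.* Let $Z$ have one shape for each leaf of $f$, with one coordinate for each variable in that leaf. Let $\alpha$ run the tree and pass on these variables. Let $\beta$ complete the leaf by inserting its constants.

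Consider a shape $\mathbb A^n$ of $X$. Either its tree is a single leaf with all $n$ variables, or each of its leaves has fewer than $n$ variables. Hence $\|Z\|<p$, unless $\|X\|=p$ and $f$ has no tests and keeps all variables.

In this remaining case, take $Z$ to be the union of the shapes of $Y$ reached by $f$, and let $\beta$ be the inclusion. This works unless $Z=Y$ and $\|Y\|=p$. But then $f$ is surjective on shapes, and $X,Y$ have equally many shapes, so it is bijective on shapes. No shape is sent to one with fewer coordinates, and the total numbers of coordinates agree. Thus $f$ is a renaming. ∎

**Lemma C.3.** For every finite family of polynomial sets, there is a cascade with the following property. Let its input be $f_1\cdots f_n$, where $f_i\in[X_{i-1}\multimap X_i]$, all $X_i$ are in the family, and $X_0=1$. Then its output at position $i$ is the shape of the value $q_i$ of $f_1;\cdots;f_i$.

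*Proof.* We use induction on the largest size $p$ in the family. If $p\le1$, there is only one possible shape.

Otherwise, mark the positions $j_1<j_2<\cdots$ where the second case of Lemma C.2 applies. The first position is marked, since $\|X_0\|<p$. Factor $f_{j_t}=\alpha_t;\beta_t$ through $Z_t$. Let $\rho_t$ be the composition of the renamings strictly between $j_{t-1}$ and $j_t$. There are finitely many renamings, so a classical machine computes $\rho_t$.

Forward $\beta_{t-1}$ to position $j_t$. By Lemma 3.3, a local function then computes
$$g_1=\alpha_1,\qquad g_t=\beta_{t-1};\rho_t;\alpha_t\quad(t>1).$$
The word $g_1g_2\cdots$ is typed over a finite family whose sizes are all less than $p$. By induction, a cascade on the marked positions computes the shape of each value $z_t$ of $g_1;\cdots;g_t$.

We have $q_{j_t}=\beta_t(z_t)$. Since $\beta_t$ has no tests, the shape of $z_t$ determines that of $q_{j_t}$. A classical machine fills in the unmarked positions. ∎

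Now consider any machine, and let $\Lambda$ be the finite set of leaves of its program $\delta$. By Lemma 3.3, each letter locally determines a strategy on $\Lambda\times Q$ that performs the transition and records the leaf reached. At the first position, we precompose it with the initial state. Lemma C.3 gives a cascade that labels every position with its leaf.

A machine that receives both the letter and the leaf can perform the transition without tests. By Lemma C.1, it is a cascade. The dummy letter never arises in this computation. To remove it from the output alphabet, replace it with the output of $\delta(a,q_0)$, where $a$ is the current letter. ∎

## D Two-way transducers

### D.1 Boxes

An *interface* is a pair $I=(I^+,I^-)$ of polynomial sets, describing the values that travel right and left. Its size is $\|I\|=\|I^+\|+\|I^-\|$. A *box* from $I$ to $J$ is a strategy
$$I^++J^-\ \multimap\ (B+\{\varepsilon\})\times(J^++I^-+\{\mathrm{accept},\mathrm{reject}\}),$$
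where $B$ is a finite set of *labels*.

A *chain* is a word $f_1\cdots f_n$, where $f_i$ is a box from $I_{i-1}$ to $I_i$, with $I_0=(1,\emptyset)$ and $I_n=(\emptyset,\emptyset)$. The first and last boxes are flagged as such. The *run* starts by entering $f_1$ from the left, and passes values between neighbouring boxes. Its *log* lists the position and label of each visit whose label is not $\varepsilon$.

The next lemma is a form of the trace construction from [5] that does not need oligomorphism.

**Lemma D.1.** A local function glues three consecutive boxes, of given types, into one box that simulates them. The new box rejects if they loop. Otherwise, its label lists the visits to the three boxes, with their labels.

*Proof.* All atoms that cross the two inner interfaces come from the entering value or from the constants of the boxes. So the number of possible values is bounded in terms of the types. A longer run repeats a value at the same interface and in the same direction, and hence loops.

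The simulation is therefore a bounded number of evaluations, and it is single-use in the entering value. Apply Lemma 3.3. ∎

A *wire* is a box that maps $I^+$ to $J^+$, and $J^-$ to $I^-$, by renamings.

**Lemma D.2.** Let $f$ be a box from $I$ to $J$, with $\|I\|,\|J\|\le p$. Either $f$ is a wire and $\|I\|=\|J\|=p$, or $f$ can be locally split into two boxes $\alpha,\beta$ joined by an interface of size less than $p$. A visit to $f$ then becomes at most one visit to each half, and its label is emitted exactly once.

*Proof.* Let $K^+$ have one shape for every leaf that is reached from $I^+$ and exits to the right, with one coordinate for each variable in the leaf. Split $f$ through $(K^+,I^-)$. The box $\alpha$ runs the trees for $I^+$, and passes on values travelling left. The box $\beta$ completes the leaves from $K^+$, and runs the trees for $J^-$.

As in Lemma C.2, this interface has size less than $p$, unless $\|I\|=p$ and $f$ maps $I^+$ to $J^+$ without tests. The mirror construction works, unless $\|J\|=p$ and $f$ maps $J^-$ to $I^-$ without tests.

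If both fail, then $f$ consists of two independent strategies, one for each direction. Any factorisations of these give a splitting of $f$, with the label emitted by the half that is entered first. Each strategy factors trivially through its source and through its target.

- If $\|I^+\|<\|J^+\|$, use the interface $(I^+,J^-)$.
- If $\|I^+\|>\|J^+\|$, use the interface $(J^+,I^-)$.
- Otherwise the sizes agree in both directions. By Lemma C.2, either both strategies are renamings, or one factors through a smaller set. ∎

**Lemma D.3.** Fix a finite set of labels and a finite family of inner interfaces. There are a cascade $c$ and a classical deterministic two-way transducer $\mathcal T$, which reads the shapes of the output of $c$, with the following property. For every chain, $\mathcal T$ accepts if and only if the run accepts. In that case, the symbols emitted by $\mathcal T$, together with its head positions, form the log.

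*Proof.* We use induction on the largest size $p$ in the family. If $p=0$, or if the chain has length one, then the run makes a single visit. Its result is a local function of $f_1$.

Otherwise, mark positions $1=j_0<j_1<\cdots<j_m=n$. The inner marked positions are those where Lemma D.2 gives a splitting $\alpha_t,\beta_t$. Put $\beta_0=f_1$ and $\alpha_m=f_n$. Let $\rho_t$ be the composition of the wires strictly between $j_{t-1}$ and $j_t$. Its label records the direction and shape of the entering value.

As in Lemma C.3, a cascade brings $\beta_{t-1},\rho_t,\alpha_t$ to position $j_t$. There it glues them into a box $g_t$, using Lemma D.1. The chain $g_1\cdots g_m$ accepts exactly when the original one does, and its inner interfaces have size less than $p$. Induction gives a cascade and a transducer $\mathcal T'$ for this chain.

The transducer $\mathcal T$ simulates $\mathcal T'$ on positions $j_1,\ldots,j_m$. When $\mathcal T'$ emits a label at $j_t$, this label is a bounded list of visits, which $\mathcal T$ replays as follows.

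- For a visit to $\alpha_t$, it emits the label at $j_t$.
- For a visit to $\beta_{t-1}$, it emits the label at the previous marked position.
- For a visit to $\rho_t$, it sweeps across the wires in the recorded direction, tracking the shape and emitting their labels.

It then returns to $j_t$ and resumes $\mathcal T'$. This produces the log of the original chain. ∎

### D.2 Proof of Theorem 6.1

**Decomposition.** By Lemma 3.3, a local function turns the letters of ${\vdash}w{\dashv}$ into a chain that simulates the given transducer. Its inner interfaces are $(Q,Q)$, and we give every visit a label. The output can now be computed in five steps.

1. Add the endmarkers as letters.
2. Compute the chain and apply the cascade from Lemma D.3, keeping the original letters.
3. Run $\mathcal T$, and output the original letter at each logged visit. This lists the letters in the order in which the run reads them.
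4. Apply the transition program along this list, ignoring head moves.
5. Erase the outputs $\varepsilon$.

Steps 1, 3 and 5 are blind. Step 4 is a Mealy machine, and hence a cascade by Theorem 5.1.

The domain is decided by the classical two-way automaton $\mathcal T$, which can be made one-way [16]. Composing it with the cascade from step 2 gives a single-use automaton, with the step on $\vdash$ absorbed into the initial state. The converse inclusion in item 2 is immediate.

**Composition.** It remains to show that a two-way single-use transducer $\mathcal S$ can be precomposed with a blind transducer, or with a prime acting on one track. We follow the plan of [6]. Local functions are absorbed into the transition program. Classical Mealy machines are blind transducers.

For atom propagation, suppose that the head is on $\downarrow$. Walk left to the nearest instruction other than $\varepsilon$, or to the endmarker. If the instruction is an atom, load enough copies of it for one transition of $\mathcal S$. Then walk right to the nearest instruction other than $\varepsilon$, which is the starting position. Perform the transition.

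For a blind transducer $\mathcal T$, we use the method of Chytil and Jákl [7]. First run $\mathcal T$ to check that it accepts. Then represent a position of the intermediate word by the configuration of $\mathcal T$ that emits it. The letter at this position is a local function of the current input letter. To move right, simulate $\mathcal T$. To move left, follow its run backwards.

For the backward moves, we need to know which neighbouring configurations lie on the run. This is determined by the nearby shapes and by the states of two finite automata, which read the shapes from the left and from the right [16]. By the Hopcroft–Ullman lemma [9], a two-way finite control can maintain these two states while the head moves in either direction. Its excursions read only shapes, so the registers of $\mathcal S$ are carried along unused. ∎

## E Proof of Theorem 7.2

### E.1 From automata to monoids

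Let the automaton have states $Q=\mathbb A^{n_1}+\cdots+\mathbb A^{n_r}$, and put $m=\sum_i2^{n_i}$. Add to the vocabulary the *membership tests* $\bar x\in\{\bar y_1,\ldots,\bar y_m\}$, for tuples of length at most $\max_i n_i$.

Let $M$ be the set of functions $Q\to Q$ computed by strategies over this vocabulary. By Lemma 3.3, it is an orbit-finite monoid that recognises the language. We show that it has finite height.

For $f\in M$, choose a strategy in which every leaf is reached by some input. Factor it through its leaves as $f=\alpha;\beta$, as in the first step of Lemma C.2. The intermediate set $Z$ has at most $m$ shapes. The strategy $\beta$ has no tests and keeps all variables; we call it the *core* of $f$.

There is a strategy $\sigma$ with $\sigma;\alpha=\mathrm{id}$. For each leaf, it fills the coordinates that are not passed on, using the values from an input that reaches this leaf. Thus $\beta=\sigma;f$.

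Up to arbitrary permutations of the set of atoms, there are finitely many cores. It therefore suffices to prove the following: if $f'\le_Jf$ and their cores satisfy $\beta'=\pi\beta$ for a permutation $\pi$, then $f\le_Jf'$. We may assume that $\pi$ has finite order.

From $f'\le_Jf$ we obtain strategies $u,v$ with $\beta'=u;\beta;v$. The composite strategy has no tests. Indeed, a variable tested at its root would occur in no leaf below, while $\beta'$ outputs every input atom. An input with pairwise distinct atoms, all different from the constants, would distinguish the two.

It follows that $u$ has no tests. Moreover, for each shape of $Z$, the strategy $v$ follows one fixed path, on which it tests only coordinates that hold constants.

Consider a test in $v$. Collect the values of its variables for those shapes of $Z$ whose path reaches it and answers "yes". There are at most $m$ such tuples. Replace the test by membership in this set, or by its "no" branch if the set is empty. The resulting strategy $v'$ still satisfies $\pi\beta=u;\beta;v'$.

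This equation uses only membership tests, so it is preserved by all permutations of atoms. Hence
$$\pi^{i+1}\beta=\pi^iu\,;\,\pi^i\beta\,;\,\pi^iv'\qquad\text{for all }i.$$
Since $\pi$ has finite order, iterating gives $\beta=u'';\beta';v''$ for some strategies $u'',v''$. Writing $\beta'=\sigma';f'$, we get
$$f=(\alpha;u'';\sigma');f';v''\le_Jf'.$$

### E.2 From monoids to automata

Let $M$ have finite height. For each orbit, fix an element and a tuple that lists its least support. The images of this tuple under automorphisms, tagged by the orbit, *represent* the corresponding images of the element. Representatives lie in a polynomial set, and we write $[x]$ for the element represented by $x$.

Consider an equivariant function from an equivariant subset of a polynomial set to $M$. It can be computed on representatives by a local function. Indeed, tests determine the orbit of the argument, and the least support of the result lies among the atoms of the argument. This applies to the images of letters and to binary products. Equivariant properties, such as $J$-equivalence, are local for the same reason.

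The next lemma evaluates smooth sequences. For equality atoms, such evaluation is part of [6, 18]. Here we do it by comparing every letter with a generic element that the machine never stores.

**Lemma E.1.** A single-use transducer replaces every smooth block in a word of representatives by a representative of its product.

*Proof.* Block boundaries are detected by tests on consecutive letters, and a block of length one is its own product. Consider a block $x_1,\ldots,x_n$ with $n\ge2$, lying in a $J$-class $C$.

The least support of $C$ is contained in the atoms of every $x_i$. Let $\bar s$ list it in the order of appearance in $x_1$. Choose $z$ with $(\bar s,z)\equiv(\bar s,x_1)$ that is generic for the whole block over $\bar s$. Then $[z]\in C$. Choose $y_1\in R([z])\cap L([x_1])$, and put
$$y_i=y_1[x_2]\cdots[x_i].$$
By Lemma A.1, $y_i$ is supported by the atoms of $z$ and $x_i$. The finite control will store the orbit $o_i$ of $(\bar s,z,x_i,y_i)$. We check three facts. In the last two, primes denote a second block with its own choices.

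*Initialisation.* By stationarity, the orbit of $(\bar s,z,x_1)$ depends only on that of $x_1$. We choose $y_1$ so that the same holds for $o_1$.

*Update.* Suppose that $o_i=o_i'$ and $(x_i,x_{i+1})\equiv(x_i',x_{i+1}')$. The orbit $o_i$ determines the orbit of $(\bar s,z)$, and tells where $\bar s$ occurs in $x_i$. By stationarity, some automorphism maps $(\bar s,z,x_i,x_{i+1})$ to its primed version. On the atoms of $z$ and $x_i$, it agrees with an automorphism witnessing $o_i=o_i'$. So it maps $y_i$ to $y_i'$, and therefore $y_{i+1}$ to $y_{i+1}'$. Thus $o_{i+1}$ is determined by $o_i$ and tests on $(x_i,x_{i+1})$.

*Output.* Suppose that the final orbits agree, and that an automorphism $\tau$ maps the first and last letters of one block to those of the other. Write $x_\ast,y_\ast$ for the last letter and the last $y_i$. By stationarity, some $\pi$ maps $(\bar s,z,x_1,x_\ast)$ to its primed version. As above, it also maps $y_1$ to $y_1'$ and $y_\ast$ to $y_\ast'$.

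Choose $t\in M$ with $ty_1=[x_1]$. The product of the first block is $ty_\ast$. Since $(\pi t)y_1'=[x_1']$, the product of the second is $(\pi t)y_\ast'=\pi(ty_\ast)$. By Lemma A.1, the first product is supported by the atoms of $x_1$ and $x_\ast$, on which $\pi$ and $\tau$ agree. So $\tau$ maps the first product to the second. Hence the product is an equivariant function of $(o_n,x_1,x_n)$.

The transducer keeps enough copies of $x_1$, and does not touch them until the block ends. It also keeps enough copies of the previous letter to detect the boundary, update $o_i$, and compute the output. ∎

We now show, by induction on $d$, that a two-way single-use transducer computes the product of any word of representatives with heights less than $d$. For $d=0$ the word is empty.

For the step, apply Lemma E.1 and multiply the resulting letters in consecutive pairs, leaving at most one letter over. By Lemma A.2, the induction hypothesis applies to the list of pair products. Run the corresponding transducer on this list, treating the leftover letter as an endmarker. Then copy the leftover letter and multiply it with the result. These operations compose by Theorem 6.1.

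Finally, map the input letters to representatives, compute their product, and test whether it is accepting. Theorem 6.1 turns this into a one-way single-use automaton. ∎

### E.3 The running maximum

Suppose that an orbit-finite monoid recognises the language from Example 1.2. Take atoms $a_1<a_2<\cdots$. Let $w_0$ be empty, and let $w_{i+1}$ be a positive power of $w_ia_{i+1}w_i$ whose image $e_{i+1}$ is idempotent. Then
$$e_ie_{i+1}=e_{i+1}=e_{i+1}e_i.$$
If $e_{i+1}\mathrel Je_i$, then $e_{i+1}\mathrel Re_i$, and so $e_i=e_{i+1}e_i=e_{i+1}$. This is impossible, since $w_ia_{i+1}$ is in the language and $w_{i+1}a_{i+1}$ is not. The monoid therefore has infinite height, and by Theorem 7.2 the language is not single-use.
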